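\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,enumerate,tikz-cd,hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{observation}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{warning}[thm]{Warning}
\newtheorem{ex}[thm]{Example}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\CAT}{\mathsf{CAT}_{\omega}}
\newcommand{\FUN}{\mathsf{FUN}}
\newcommand{\FIB}{\mathsf{FIB}}
\newcommand{\Fib}{\mathsf{Fib}}
\newcommand{\Lax}{\mathsf{Lax}}
\newcommand{\Oplax}{\mathsf{Oplax}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\AR}{\mathsf{AR}}
\newcommand{\HH}{\mathsf{H}}
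\newcommand{\lax}{\mathrm{lax}}
\newcommand{\oplax}{\mathrm{oplax}}
\newcommand{\radj}{\mathrm{radj}}
\newcommand{\ladj}{\mathrm{ladj}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\coop}{\mathrm{coop}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Straightening and mates for lax transformations]{Straightening and mates for lax transformations\\ of $(\infty,\omega)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the straightening theorem and the mate correspondence for lax transformations from $(\infty,2)$-categories to $(\infty,\omega)$-categories with the untruncated Gray tensor product. We describe all cells of the lax functor category into $(\infty,\omega)$-categories in terms of fibrations. For every $k\geq 1$ we construct a mate correspondence that replaces the $k$-dimensional components of a lax transformation by their adjoints. We deduce that lax and oplax functor categories are naturally equivalent when all morphisms of dimension at least $2$ in the target have adjoints.
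\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lax transformations carry too much coherence data to be written down by hand. In practice they are obtained in one of two ways: by straightening a functor between fibrations, or by taking mates of a transformation that is already available. For $(\infty,2)$-categories, both methods were established by Abell\'an, Gagna and Haugseng \cite[Theorems A and C]{AGH}. The purpose of this paper is to remove the bound on the dimension. From now on, \emph{$n$-category} means $(\infty,n)$-category, for $0\leq n\leq\omega$.

A lax transformation $\phi\colon F\to G$ between functors of $\omega$-categories $A\to B$ is a functor $A\otimes[1]\to B$, where $\otimes$ is the Gray tensor product. It consists of morphisms $\phi_a\colon F(a)\to G(a)$, squares
\[
\begin{tikzcd}
F(a)\ar[r,"\phi_a"]\ar[d,"F(f)"'] & G(a)\ar[d,"G(f)"]\ar[dl,Rightarrow,"\phi_f"]\\
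F(a')\ar[r,"\phi_{a'}"'] & G(a'),
\end{tikzcd}
\]
and in general a $k$-morphism $\phi_u$ of $B$ for each $(k-1)$-morphism $u$ of $A$. We call these the \emph{$k$-dimensional components} of $\phi$. Lax transformations are the morphisms of an $\omega$-category $\FUN(A,B)^{\lax}$, whose underlying $1$-category we denote by $\Lax(A,B)$.

\subsubsection*{Straightening in all dimensions}
Our first result describes this $\omega$-category when the target is the $\omega$-category $\CAT$ of $\omega$-categories.

\begin{thmA}[see \ref{thm:str}]\label{thmA}
For every $\omega$-category $A$ there is a natural equivalence of $\omega$-categories
\[ \FUN(A,\CAT)^{\lax}\simeq\FIB^{\lax}(A). \]
The objects on the right are the cocartesian fibrations over $A$, and the morphisms are all functors over $A$. The mapping $\omega$-category from $E$ to $E'$ consists of those cells of $\FUN_{/A}(E,E')^{\lax}$ that restrict to cells of the ordinary functor category $\FUN(E_a,E'_a)$ for every $a\in A$.
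\end{thmA}

In \cite[Theorem A]{AGH}, which builds on \cite{HHLN} and is closely related to results in \cite{AMGR,GR}, the base is a $2$-category and the target is the $2$-category of $2$-categories. Loubaton \cite[\S 6.1.4]{Lou1} proved a straightening theorem for $\omega$-categories that gives Theorem~\ref{thmA} on underlying $1$-categories, and we use it as an input. Its higher cells, however, are ordinary natural transformations over $A$, and it describes the internal Hom of a different product $\ominus$. The difference is already visible for $A=[1]$ (Example~\ref{ex:sections}). Gepner and Heine \cite{GHe} construct a Gray-enriched straightening for functors that preserve cocartesian cells. They also interpret sections and (op)lax transformations between them as a limit, which is close to the case $E=A$ above. The new ingredient in Theorem~\ref{thmA} is a description of $E\times_A(A\otimes X)$ as a quotient of $E\otimes X$ (Proposition~\ref{propn:basechange}).

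\subsubsection*{Mates in all dimensions}
For $2$-categories, \cite[Theorem C]{AGH} identifies lax transformations whose components are right adjoints with oplax transformations in the opposite direction whose components are left adjoints. This statement is false for $3$-categories (Example~\ref{ex:counter}). What generalizes is a reformulation of it, and this has a version in each dimension. We write $A^{(k)}$ for $A$ with only its $k$-morphisms reversed. We write $\Lax_k(A,B)\subseteq\Lax(A,B)$ for the wide subcategory of transformations whose $k$-dimensional components are right adjoints.

\begin{thmA}[see \ref{thm:mates}]\label{thmB}
For every $k\geq1$ there is an equivalence
\[ \Lax_k(A,B)\simeq\Lax_k(A^{(k)},B^{(k)}), \]
natural in arbitrary $\omega$-categories $A$ and $B$. It is the identity on objects, and it replaces the $k$-dimensional components of a transformation by their left adjoints in $B$.
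\end{thmA}

Corollary~\ref{cor:omegamates} promotes this to an equivalence of $\omega$-categories. Its special case where $k=1$ and $A,B$ are $2$-categories is \cite[Theorem C]{AGH}. Mates of individual higher cells are used in \cite[\S7]{JFS}, \cite[\S3]{JFR}, \cite{Mas} and \cite{Hei} to decide which cells of a lax functor category have adjoints, and \cite{GHe} contains a duality between higher left and right adjoints in $\CAT$. Theorem~\ref{thmB} makes the passage to mates a functor, for every source and target.

The proof has three steps:
\begin{enumerate}[(1)]
\item We associate to $B$ a family of $2$-categories $B\ang{X}$, with mapping categories $\Lax(X,B(a,b))$, and show that this family determines the lax transformations with target $B$.
\item We apply the $2$-categorical mate correspondence to the family, which gives the case $k=1$.
\item We apply the case $k$ to the mapping categories of $B\ang{X}$, which gives the case $k+1$.
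\end{enumerate}

\subsubsection*{Lax versus oplax}
When the target has enough adjoints, the correspondences for different $k$ can be composed. This leads to our last result.

\begin{thmA}[see \ref{thm:comm} and \ref{cor:laxoplax}]\label{thmC}
Let $B$ be an $\omega$-category in which every morphism of dimension at least $2$ has a left and a right adjoint. For every $\omega$-category $A$ there is an equivalence of $\omega$-categories
\[ \FUN(A,B)^{\lax}\simeq\FUN(A,B)^{\oplax}, \]
natural in $A$ and $B$. More precisely, for a $q$-category $A$ and a $p$-category $X$, the products $A\otimes X$ and $X\otimes A$ become naturally equivalent after freely adding adjoints for $k$-morphisms with $2\leq k\leq p+q$.
\end{thmA}

Masuda \cite{Mas} showed that the Gray tensor product of categorical spectra is compatible with adding adjoints, and Heine \cite{Hei} showed the same for $\omega$-categories. The expectation that adjoints should remedy the non-commutativity of the product goes back at least to \cite{Mas}; we know of no earlier proof. We construct a natural equivalence, and make no claim that it is part of a braiding.

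\subsubsection*{Notation and conventions}
\begin{itemize}
\item $\Cat_n$ is the $1$-category of small $n$-categories, and $\Cat_\omega$ is the limit of these along the functors $(-)^{\leq n}$ that discard non-invertible cells. We write $A^{\simeq}$ for $A^{\leq0}$ and set $\omega+d=\omega$.
\item $A(a,b)$ is a mapping $\omega$-category, and $\FUN(A,B)$ is the cartesian internal Hom. The latter is the mapping $\omega$-category of $\CAT$.
\item $C_j$ is the walking $j$-morphism. A \emph{$j$-cell} of $A$ is a functor $C_j\to A$.
\item A \emph{sub-$\omega$-category} is a monomorphism in $\Cat_\omega$.
\item For a set $S$ of positive integers, $A^S$ is obtained by reversing the cells with dimension in $S$. We write $A^{(k)}$, $A^{\op}$ and $A^{\co}$ when $S$ is $\{k\}$, the odd numbers and the even numbers, respectively.
\end{itemize}

\section{$(\infty,\omega)$-categories and lax transformations}

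We begin in \S\ref{sec:gray} with the facts about Gray tensor products that we take from the literature. In \S\ref{sec:families} we express lax transformations of $\omega$-categories through families of $2$-categories. In \S\ref{sec:components} we use this to study conditions on the components of a fixed dimension.

\subsection{Gray tensor products}\label{sec:gray}
Our references for this section are \cite{Lou2} and \cite[\S1]{Lou3}. The category $\Cat_n$ is a localization of presheaves on Joyal's category $\Theta_n$, where $\Theta=\Theta_\omega$ is the union of the $\Theta_n$ for finite $n$. It is generated under colimits by the $C_j$ with $j\leq n$, and it is closed under limits and colimits in $\Cat_\omega$. Moreover, $\omega$-categories are the same as categories enriched in $\Cat_\omega$.

\begin{notation}
We write $[X,m]$ for the $\omega$-category with objects $0,\dots,m$ whose mapping $\omega$-category from $i$ to $j$ is $X^{j-i}$ if $i\leq j$, and is empty otherwise. It is the wedge $[X,1]\vee\dots\vee[X,1]$ of $m$ copies of the \emph{suspension} $[X,1]$. Functors $[X,1]\to B$ with endpoints $a,b$ correspond to functors $X\to B(a,b)$, and $C_j=[C_{j-1},1]$.
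\end{notation}

\begin{observation}\label{obs:restrict}
For $p\leq\omega$, the functor $(X,[m])\mapsto[X,m]$ exhibits $\Cat_{p+1}$ as a localization of presheaves on $\Theta_p\times\Delta$. This is the description of $(p+1)$-categories as complete Segal objects in $p$-categories. Hence restriction to $\Theta_p\times\Delta$ is fully faithful on colimit-preserving functors out of $\Cat_{p+1}$. The same holds for restriction to $\Theta_{p+1}$.
\end{observation}

\begin{notation}\label{not:chains}
We will make one computation with Steiner's chain complexes \cite{St,AM}. Objects of $\Theta$, their strict Gray products, and the categories $[Y,m]$ for such $Y$ are \emph{strong Steiner} $\omega$-categories. Such an $\omega$-category $A$ has an augmented chain complex $\lambda A$ with a distinguished basis. A $j$-cell of $A$ has a class in $(\lambda A)_j$; classes add under composition, and identities have class zero. The mapping space between two strong Steiner $\omega$-categories is the set of augmented chain maps that are \emph{positive}, meaning that they have non-negative coefficients. The strict Gray product corresponds to the tensor product of complexes, with
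\[ d(x\otimes y)=dx\otimes y+(-1)^{|x|}x\otimes dy. \]

We extend the augmentation $\epsilon$ by zero to positive degrees. We write $v_i$ and $s_i$ for the vertices and edges in the basis of $\lambda[m]$. For a second simplex $[n]$ we use $w_j$ and $t_j$, and we omit the index of the edge of $[1]$. The complex $\lambda[X,m]$ is spanned by the $v_i$ together with elements $s_ix$ of degree $|x|+1$, linear in $x\in\lambda X$, with
\[ d(s_ix)=s_i\,dx+\epsilon(x)(v_i-v_{i-1}). \]
\end{notation}

\begin{thm}[Campion \cite{Cam}, Loubaton \cite{Lou2,Lou3}]\label{thm:gray}
There is a monoidal structure $\otimes$ on $\Cat_\omega$ with unit $[0]$ that preserves colimits in each variable and has the following properties:
\begin{enumerate}[(1)]
\item On $\Theta\times\Theta$ it is the strict Gray product. In particular, it takes $\Cat_p\times\Cat_q$ to $\Cat_{p+q}$, and the dualities $\op$ and $\co$ reverse the order of the factors.
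\item $[X,n]$ is naturally the pushout of $X\otimes[n]\leftarrow X\otimes[n]^{\simeq}\to[n]^{\simeq}$.
\item $[X,1]\otimes[1]$ is naturally the colimit of
\[ [1]\vee[X,1]\leftarrow[X\otimes\{0\},1]\to[X\otimes[1],1]\leftarrow[X\otimes\{1\},1]\to[X,1]\vee[1]. \]
For $X\in\Theta$, the map from the middle term is given on chains by $s(x\otimes t)\mapsto sx\otimes t$ and
\begin{align*}
s(x\otimes w_0)&\mapsto\epsilon(x)\,v_0\otimes t+sx\otimes w_1,\\
s(x\otimes w_1)&\mapsto sx\otimes w_0+\epsilon(x)\,v_1\otimes t.
\end{align*}
\end{enumerate}
\end{thm}

\begin{defn}
The $\omega$-categories of lax and oplax transformations are defined by
\begin{align*}
\Map(X,\FUN(A,B)^{\lax})&\simeq\Map(A\otimes X,B),\\
\Map(X,\FUN(A,B)^{\oplax})&\simeq\Map(X\otimes A,B).
\end{align*}
Their underlying $1$-categories are $\Lax(A,B)$ and $\Oplax(A,B)$. By Theorem~\ref{thm:gray}(1),
\begin{equation}\label{eq:oplax}
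\Lax(A^{\co},B^{\co})\simeq\Oplax(A,B)\simeq\Lax(A^{\op},B^{\op})^{\op}.
\end{equation}
We put $\AR(B):=\FUN([1],B)^{\oplax}$, so that a lax transformation is also a functor $A\to\AR(B)$.
\end{defn}

\begin{warning}
We order the factors of $\otimes$ as Steiner does, which is opposite to the order in \cite{AGH}. The word ``lax'' has the same meaning in both papers.
\end{warning}

\begin{observation}\label{obs:susp}
By Theorem~\ref{thm:gray}(3), a lax transformation $\phi\colon[X,1]\otimes[1]\to B$ amounts to the following data:
\begin{itemize}
\item morphisms $\phi_i\colon a_i\to b_i$ for $i=0,1$,
\item functors $f\colon X\to B(a_0,a_1)$ and $g\colon X\to B(b_0,b_1)$,
\item a morphism $\phi_{01}\colon g\circ\phi_0\to\phi_1\circ f$ in $\Lax(X,B(a_0,b_1))$.
\end{itemize}
Equivalently,
\begin{equation}\label{eq:arhom}
\AR(B)(\phi_0,\phi_1)\simeq B(b_0,b_1)\times_{B(a_0,b_1)}\AR(B(a_0,b_1))\times_{B(a_0,b_1)}B(a_0,a_1).
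\end{equation}
\end{observation}

\begin{defn}
Let $\phi\colon A\otimes[1]\to B$ be a lax transformation and $u$ a $j$-cell of $A$. The \emph{component} $\phi_u$ is the following $(j+1)$-cell of $B$. For $j=0$ it is the restriction of $\phi$ along $u$. For $j>0$, let $\psi$ be the restriction of $\phi$ along $u\colon[C_{j-1},1]\to A$. Then $\phi_u$ is the component of $\psi_{01}$ at the top cell of $C_{j-1}$.
\end{defn}

\begin{construction}\label{constr:H}
Let $\Phi$ be a limit-preserving functor from $\Cat_\omega^{\op}$ to (possibly large) $1$-categories. We define an $\omega$-category $\HH(\Phi)$ by
\[ \Map([X,n],\HH(\Phi)):=\Map([n],\Phi(X))\times_{(\Phi(X)^{\simeq})^{n+1}}(\Phi([0])^{\simeq})^{n+1}. \]
This presheaf on $\Theta\times\Delta$ is Segal in $n$, is constant for $n=0$, and is the nerve of $\Phi([0])$ for $X=[0]$. Its fibre over a pair of objects $x,y$ takes $X$ to the space of maps between the images of $x$ and $y$ in $\Phi(X)$, and so preserves limits in $X$. Thus it is indeed an $\omega$-category. Theorem~\ref{thm:gray}(2) gives
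\begin{equation}\label{eq:H}
\FUN(A,B)^{\lax}\simeq\HH(\Lax(A\otimes-,B)).
\end{equation}
\end{construction}

\subsection{Families of $(\infty,2)$-categories}\label{sec:families}
The data in Observation~\ref{obs:susp} look like a lax square in a $2$-category. In this section we make this precise, compatibly with all compositions.

\begin{defn}
A \emph{notion of transformation} is a functor $T\colon\Cat_\omega^{\op}\times\Cat_\omega\to\Cat_1$ that preserves limits in the first variable and finite products in the second, and for which there is a natural equivalence $T(A,B)^{\simeq}\simeq\Map(A,B)$.
\end{defn}

The basic example is $\Lax$. If $T$ is a notion of transformation, then so is $T^{(k)}(A,B):=T(A^{(k)},B^{(k)})$.

\begin{observation}\label{obs:rigid}
The category $\Theta$ is dense in $\Cat_\omega$, has discrete mapping spaces, and has no non-trivial automorphisms of objects. The identity of $\Cat_\omega$, and hence the functor $\Map(-,-)$, therefore has a contractible space of automorphisms. So the equivalence $T(A,B)^{\simeq}\simeq\Map(A,B)$ is unique, and every equivalence between notions of transformation is the identity on objects.
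\end{observation}

\begin{construction}\label{constr:plus}
Let $T$ be a notion of transformation, $B$ an $\omega$-category and $X\in\Theta$. Changing the enrichment of $B$ along the product-preserving functor $T(X,-)$ (see \cite{GHa}) gives a $2$-category $B\ang{X}_T$ with
\[ B\ang{X}_T(a,b)\simeq T(X,B(a,b)). \]
We omit the subscript when $T=\Lax$; thus $B\ang{[0]}\simeq B^{\leq2}$. The maps $B(a,b)^{\simeq}\to\Map(X,B(a,b))$ that pick out constant functors give a functor $B^{\leq1}\to B\ang{X}_T$. We set
\[ T^+(X,m;B):=\Lax([m],B\ang{X}_T)\times_{(B\ang{X}_T^{\leq1})^{m+1}}(B^{\leq1})^{m+1}. \]
This is a functor of $(X,[m],B)\in\Theta^{\op}\times\Delta^{\op}\times\Cat_\omega$. By Observation~\ref{obs:rigid}, an equivalence $T\simeq T'$ induces an equivalence $T^+\simeq T'^+$.
\end{construction}

\begin{propn}\label{propn:key}
There is an equivalence
\[ \Lax([X,m],B)\simeq\Lax^+(X,m;B), \]
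natural in $X\in\Theta$, $[m]\in\Delta$ and $B\in\Cat_\omega$, and compatible with the projections to $(B^{\leq1})^{m+1}$. For $m=1$ it takes $\phi$ to the lax square in $B\ang{X}$ filled by $\phi_{01}$.
\end{propn}

\begin{proof}
Let $K:=[X,m]\otimes[n]$. We first construct a functor $\kappa\colon[m]\otimes[n]\to K\ang{X}$.

The $1$- and $2$-morphisms of $K\ang{X}$ are functors to $K$ from $[X,1]$ and $[X\otimes[1],1]$, respectively. By Notation~\ref{not:chains}, $K\ang{X}$ is therefore the following strict $2$-category:
\begin{itemize}
\item A $1$-morphism $a\to b$ is a positive map $f\colon\lambda X\to\lambda K$ of degree $1$ such that $df(x)=f(dx)+\epsilon(x)(b-a)$.
\item A $2$-morphism $f\to g$ is a positive map $h\colon\lambda X\to\lambda K$ of degree $2$ such that $dh(x)=h(dx)+(-1)^{|x|}(g(x)-f(x))$.
\item All compositions are given by addition, and identities are zero.
\end{itemize}
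By positivity, its only invertible cells are identities.

For $c\in\lambda[m]\otimes\lambda[n]$ and $x\in\lambda X$, define $c\cdot x\in\lambda K$ bilinearly by
\[ (v_i\otimes y)\cdot x:=\epsilon(x)\,v_i\otimes y,\qquad (s_i\otimes y)\cdot x:=s_ix\otimes y. \]
Then
\[
d(c\cdot x)=
\begin{cases}
c\cdot dx+\epsilon(x)\,dc, & |c|=1,\\
c\cdot dx+(-1)^{|x|}(dc)\cdot x, & |c|=2.
\end{cases}
\]
For $c=s_i\otimes w_j$ this is the formula for $d(s_ix)$. For $c=v_i\otimes t_j$ it holds because $\epsilon(dx)=0$. For $c=s_i\otimes t_j$ both sides equal
\[ s_i\,dx\otimes t_j+\epsilon(x)\,ds_i\otimes t_j-(-1)^{|x|}s_ix\otimes dt_j. \]
We let $\kappa$ be the identity on objects and send a $1$- or $2$-morphism with class $c$ to $x\mapsto c\cdot x$. The formula shows that this respects sources and targets, and it respects compositions since classes add. On $\{i\}\otimes[n]$ the functor $\kappa$ is the composite $\{i\}\otimes[n]\to K^{\leq1}\to K\ang{X}$. Hence $\kappa$ defines an $n$-simplex of $\Lax^+(X,m;K)$, and so by the Yoneda lemma a map
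\begin{equation}\label{eq:comparison}
\Map([X,m]\otimes[n],B)\to\Map([n],\Lax^+(X,m;B))
\end{equation}
natural in $B$.

The pairing $c\cdot x$ is natural in $X$, $[m]$ and $[n]$. The spaces
\[ \Map([n],\Lax^+(X,m;[X',m']\otimes[n'])) \]
are all discrete, and their end is the space of natural maps of the form \eqref{eq:comparison}. So there are no higher coherences to check, and \eqref{eq:comparison} is natural in all variables.

Both sides of \eqref{eq:comparison} satisfy the Segal condition in $m$ and in $n$. To see that it is an equivalence we may thus assume $m,n\leq1$. For $m=0$ both sides are $\Map([n],B)$. For $(m,n)=(1,0)$ both have fibre $\Map(X,B(a,b))$ over a pair of objects $(a,b)$.

For $m=n=1$ we take fibres over a pair of morphisms $\phi_0,\phi_1$ of $B$. Apply Observation~\ref{obs:susp} to lax transformations $[1]\otimes[1]\to B\ang{X}$. It shows that the fibre on the right is the space of $1$-morphisms $f,g$ in $B\ang{X}$ together with a $2$-morphism $g\circ\phi_0\to\phi_1\circ f$. The same observation gives the same description of the fibre on the left. Finally, $\kappa$ takes the edges $s\otimes w_0$ and $s\otimes w_1$ to the two ends of $[X,1]\otimes[1]$, and it takes the $2$-cell $s\otimes t$ to the map displayed in Theorem~\ref{thm:gray}(3). In these descriptions \eqref{eq:comparison} is therefore the identity.
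\end{proof}

\subsection{Conditions on components}\label{sec:components}
For $k>1$, a $k$-morphism is a \emph{right adjoint} if it is one as a $(k-1)$-morphism of the mapping $\omega$-category that contains it. In this section we fix one of the two properties ``is a right adjoint'' and ``is invertible''. We write $T_k(A,B)$ for the collection of lax transformations whose $k$-dimensional components all have this property.

\begin{propn}\label{propn:components}
The following hold for every $k\geq1$:
\begin{enumerate}[(1)]
\item $T_k(A,B)$ is a wide subcategory of $\Lax(A,B)$, and $T_k$ is a notion of transformation.
\item There is a sub-$\omega$-category $\AR_k(B)\subseteq\AR(B)$ such that $\phi\colon A\to\AR(B)$ lies in $T_k$ if and only if it factors through $\AR_k(B)$. It contains all cells of dimension less than $k-1$.
\item The equivalence of Proposition~\ref{propn:key} restricts to
\[ T_{k+1}([X,m],B)\simeq T_k^+(X,m;B). \]
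\end{enumerate}
\end{propn}

\begin{proof}
If $j<k-1$, then every $k$-cell of $C_j\otimes[1]$ is an identity, so every lax transformation on $C_j$ lies in $T_k$. This accounts for the last sentence of (2). For $k=1$, statements (1) and (2) hold with $\AR_1(B)$ the full sub-$\omega$-category on the arrows with the given property. We assume (1) and (2) for $k$, and prove (3) for $k$ and then (1) and (2) for $k+1$.

The $2$-category $B\ang{X}_{T_k}$ is obtained from $B\ang{X}$ by discarding some non-invertible $2$-morphisms. Since $[m]\otimes[1]$ is glued from $m$ lax squares, a transformation $\phi$ on $[X,m]$ lies in $T_k^+(X,m;B)$ if and only if each $\phi_{i-1,i}$ lies in $T_k$.

For any $Y$, a $k$-cell of $[Y,1]$ is either the suspension of a $(k-1)$-cell of $Y$ or an iterated identity of an object. Hence:
\begin{itemize}
\item[(a)] A transformation $\phi$ on $[Y,1]$ lies in $T_{k+1}$ if and only if $\phi_{01}$ lies in $T_k$.
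\end{itemize}
This is (3) for $m=1$. Now let $\theta=[X_1,1]\vee\dots\vee[X_m,1]$ be any object of $\Theta$. We claim:
\begin{itemize}
\item[(b)] A transformation $\phi$ on $\theta$ lies in $T_{k+1}$ if its restriction to each $[X_i,1]$ does.
\end{itemize}
A $k$-cell of $\theta$ from $i$ to $i+r$ factors as
\[ [C_{k-1},1]\to[C_{k-1},r]\to\theta. \]
Here the first map is induced by the endpoint-preserving map $[1]\to[r]$, and the second is a wedge of suspensions of cells of $X_{i+1},\dots,X_{i+r}$. By hypothesis, the restriction of $\phi$ to $[C_{k-1},r]$ lies in $T_k^+(C_{k-1},r;B)$. By naturality in $\Delta$, its restriction to $[C_{k-1},1]$ lies in $T_k^+(C_{k-1},1;B)$, which is $T_{k+1}(C_k,B)$ by (a). This proves (b), and (3) follows from (a) and (b).

Next we prove (2) for $k+1$. By (a), (b) and (2) for $k$, a transformation on $\theta\in\Theta$ lies in $T_{k+1}$ if and only if its restriction to each cell in the spine of $\theta$ does. These transformations thus form a Segal subpresheaf of $\AR(B)$ on $\Theta$. A Segal subpresheaf of a complete one is complete, so it is a sub-$\omega$-category $\AR_{k+1}(B)$. It has the required property for all $A$, since both conditions in (2) can be tested on the cells of $A$.

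Finally, $T_{k+1}(C_k,B)\simeq T_k^+(C_{k-1},1;B)$ is a wide subcategory of $\Lax(C_k,B)$. Its preimages under all $k$-cells of $A$ intersect in $T_{k+1}(A,B)$, which is therefore a wide subcategory too. It preserves limits in $A$ by (2). It preserves products in $B$ because our property can be checked in each factor.
\end{proof}

\begin{notation}
We write $\Lax_k$ for $T_k$ in the case of right adjoints.
\end{notation}

\section{Fibrations and higher lax transformations}

This section is devoted to Theorem~\ref{thmA}. We recall Loubaton's results on fibrations in \S\ref{sec:fib} and compare Gray tensor products with base change in \S\ref{sec:basechange}. The theorem is deduced in \S\ref{sec:str}.

\subsection{Fibrations of $(\infty,\omega)$-categories}\label{sec:fib}
By a \emph{cocartesian fibration} we mean a left cartesian fibration over a maximally marked base in the sense of \cite[\S5.2]{Lou1} and \cite[Chapter 3]{Lou2}. A \emph{cartesian fibration} is a functor that becomes a cocartesian fibration when all cells are reversed. Both classes are closed under base change. Beyond this, we need only the following facts; for the second see also \cite{GHe}.

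\begin{thm}[Loubaton {\cite[\S5.2 and \S6.1]{Lou1}}]\label{thm:loubaton}
Let $p\colon E\to A$ be a cocartesian fibration.
\begin{enumerate}[(1)]
\item The functors $E(x,y)\to A(px,py)$ are cartesian fibrations. Every morphism $f\colon px\to py$ has a lift $x\to f_!x$, composition with which identifies $E_{py}(f_!x,y)$ with the fibre $E(x,y)_f$.
\item Pullback along $p$ preserves colimits.
\end{enumerate}
Moreover, let $\Fib(A)$ be the full subcategory of $(\Cat_\omega)_{/A}$ on the cocartesian fibrations. Then:
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item There is an equivalence of $1$-categories $\Lax(A,\CAT)\simeq\Fib(A)$, natural in $A$ for precomposition and pullback.
\end{enumerate}
\end{thm}

\begin{observation}\label{obs:bsp}
For finite $N$, pullback along \emph{any} functor $Z\to C_n$ in $\Cat_N$ preserves colimits; this is Axiom C.3 of \cite{BSP}. The same then holds in $\Cat_\omega$ if $Z$ has finite dimension. Indeed, it suffices to check this on the Segal and completeness relations among objects of $\Theta$, and each of these lies in some $\Cat_N$.
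\end{observation}

\subsection{Gray tensor products and base change}\label{sec:basechange}
Since the unit of $\otimes$ is terminal, there are natural maps $A\otimes X\to A\times X\to A$. For a functor $p\colon E\to A$ we thus get a comparison map
\[ q_X\colon E\otimes X\to E_X:=E\times_A(A\otimes X). \]

\begin{defn}
A functor $\alpha\colon E\otimes X\to D$ is \emph{fibrewise strong} if for every object $a\in A$ its restriction to $E_a\otimes X$ factors through $E_a\times X$. A cell $u$ of $E$ of positive dimension is \emph{vertical} if $p(u)$ is invertible.
\end{defn}

\begin{propn}\label{propn:basechange}
Let $p\colon E\to A$ be a cocartesian fibration and $X$ an $\omega$-category. Then $q_X$ is an epimorphism in $\Cat_\omega$. A functor $E\otimes X\to D$ factors through it if and only if it is fibrewise strong.
\end{propn}

For a product projection of $2$-categories, this is the comparison of Gray and cartesian products in \cite[\S2.8]{AGH}. The proof needs three lemmas about the case $X=[1]$. We will repeatedly use that a colimit of epimorphisms $q_i$ is an epimorphism, and that a map factors through it exactly when its restrictions factor through the $q_i$. Suspension preserves pushouts, and hence epimorphisms.

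\begin{lemma}\label{lem:strong}
For every $K$, the map $K\otimes[1]\to K\times[1]$ is an epimorphism. A lax transformation factors through it if and only if its components at all cells of positive dimension are invertible.
\end{lemma}

\begin{proof}
The condition is necessary because $C_j\times[1]$ is a $j$-category for $j\geq1$. The class of $K$ for which the map is an epimorphism and the condition is sufficient contains $[0]$ and is closed under colimits. It is therefore enough to show that it is closed under suspension.

Suppose that $Y$ is in this class. A natural transformation is invertible if and only if its components at objects are. Hence $Y\otimes[1]\to Y$ is an epimorphism, and a transformation factors through it when all its components are invertible. The product $[Y,1]\times[1]$ is the pushout of $[1]\vee[Y,1]\leftarrow[Y,1]\to[Y,1]\vee[1]$ (see \cite[\S4]{Rezk}). By Theorem~\ref{thm:gray}(3), the map $[Y,1]\otimes[1]\to[Y,1]\times[1]$ is thus a cobase change of the suspension of $Y\otimes[1]\to Y$. So it is an epimorphism, and $\alpha$ factors through it when all components of $\alpha_{01}$ are invertible. These are components of $\alpha$ at cells of positive dimension.
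\end{proof}

\begin{lemma}\label{lem:overcell}
For any functor $p\colon E\to C_n$, the map $q_{[1]}$ is an epimorphism. A lax transformation on $E$ factors through it if its components at vertical cells are invertible.
\end{lemma}

\begin{proof}
We use induction on $n$. By Observation~\ref{obs:bsp}, the source and target of $q_{[1]}$ preserve colimits in $E$, so we may assume $E=C_m$.

Suppose that $p$ is constant, as it must be if $n=0$ or $m=0$. The fibres of $C_n\otimes[1]\to C_n$ are $[1]$, as one sees by pulling back the colimit of Theorem~\ref{thm:gray}(3). So $E_{[1]}\simeq E\times[1]$, and Lemma~\ref{lem:strong} applies.

Otherwise $p$ is the suspension of a functor $p'\colon Y\to C_{n-1}$. Pull back the colimit of Theorem~\ref{thm:gray}(3) for $[C_{n-1},1]\otimes[1]$ along $p$. By Observation~\ref{obs:bsp}, this presents $E_{[1]}$ as the colimit of
\[ [1]\vee[Y,1]\leftarrow[Y,1]\to[Y_{[1]},1]\leftarrow[Y,1]\to[Y,1]\vee[1]. \]
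Hence the comparison map for $p$ is a cobase change of the suspension of that for $p'$. Vertical cells of $Y$ suspend to vertical cells of $E$, so the claim follows from the inductive hypothesis.
\end{proof}

\begin{lemma}\label{lem:vertical}
Let $p\colon E\to A$ be a cocartesian fibration and let $\alpha\colon E\otimes[1]\to D$ be fibrewise strong. Then $\alpha_u$ is invertible for every vertical cell $u$.
\end{lemma}

\begin{proof}
Fix $j\geq1$. Apply Proposition~\ref{propn:components}(2) with the property ``is invertible'', and let $E'\subseteq E$ be the preimage of $\AR_{j+1}(D)$ under $\alpha$. This sub-$\omega$-category contains all cells of dimension less than $j$. By Lemma~\ref{lem:strong}, it also contains all $j$-cells of the fibres. It suffices to show that any sub-$\omega$-category $E'$ with these two properties contains all vertical $j$-cells. We prove this for cocartesian and cartesian fibrations together, by induction on $j$. The two cases are dual, so we treat the first.

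A vertical $1$-cell is equivalent to one in a fibre, which settles $j=1$. For $j>1$, consider $E'(x,y)\subseteq E(x,y)$ over $A(px,py)$. It contains all cells of dimension less than $j-1$. By Theorem~\ref{thm:loubaton}(1), a $(j-1)$-cell of a fibre $E(x,y)_f$ is the composite of the $1$-cell $x\to f_!x$ with a $j$-cell of $E_{py}$, so it also lies in $E'(x,y)$. By induction, $E'(x,y)$ contains all vertical $(j-1)$-cells. As $x$ and $y$ vary, these are the vertical $j$-cells of $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:basechange}]
The map $q_X$ is natural under base change, and over a point $a$ it is $E_a\otimes X\to E_a\times X$. So a functor that factors through $q_X$ is fibrewise strong. Call $X$ \emph{good} if for every cocartesian fibration $q_X$ is an epimorphism through which all fibrewise strong functors factor.

We first show that $[1]$ is good. For $A'\to A$, consider the comparison map of the pullback $E\times_AA'\to A'$. By Theorem~\ref{thm:loubaton}(2), its source and target preserve colimits in $A'$. We may therefore assume $A=C_n$, where Lemmas~\ref{lem:overcell} and~\ref{lem:vertical} give the claim.

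Clearly $[0]$ is good, and good $\omega$-categories are closed under colimits by Theorem~\ref{thm:loubaton}(2). Suppose that $X$ and $Y$ are good. The map $q_{X\otimes Y}$ factors as
\[ E\otimes X\otimes Y\to E_X\otimes Y\to(E_X)_Y\simeq E_{X\otimes Y}, \]
where the second map is $q_Y$ for the fibration $E_X\to A\otimes X$. Both maps are epimorphisms.

Let $\alpha\colon E\otimes X\otimes Y\to D$ be fibrewise strong. The map $E_a\otimes X\otimes Y\to E_a\times(X\otimes Y)$ factors through $(E_a\times X)\otimes Y$. Hence the adjoint $E\otimes X\to\FUN(Y,D)^{\oplax}$ of $\alpha$ is fibrewise strong. As $X$ is good, $\alpha$ descends to $\alpha'\colon E_X\otimes Y\to D$. Every object of $A\otimes X$ is of the form $(a,x)$, and the fibre of $E_X$ there is $E_a$. The restriction of $\alpha'$ to this fibre is the restriction of $\alpha$ to $E_a\otimes\{x\}\otimes Y$, which factors through $E_a\times Y$. As $Y$ is good, $\alpha'$ descends to $(E_X)_Y$. Thus $X\otimes Y$ is good.

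By Theorem~\ref{thm:gray}(2) and induction, every $C_j$ is now good, and hence so is every $\omega$-category.
\end{proof}

\subsection{Straightening for higher lax transformations}\label{sec:str}
We can now identify the higher cells on the fibrational side.

\begin{defn}
The functor $\Fib(A\otimes-)$ preserves limits by Theorem~\ref{thm:loubaton}(3). We define
\[ \FIB^{\lax}(A):=\HH(\Fib(A\otimes-)). \]
Its underlying $1$-category is $\Fib(A)$, and its cells compose by composition of functors $E_X\to E'_X\to E''_X$ over $A\otimes X$.

For $p\colon E\to A$ and $E'\to A$, we write $\FUN_{/A}(E,E')^{\lax}$ for the fibre at $p$ of $\FUN(E,E')^{\lax}\to\FUN(E,A)^{\lax}$. A functor from $X$ to this $\omega$-category is a functor $E\otimes X\to E'$ over $A$.
\end{defn}

\begin{thm}\label{thm:str}
There is an equivalence $\FUN(A,\CAT)^{\lax}\simeq\FIB^{\lax}(A)$, natural in the $\omega$-category $A$. For cocartesian fibrations $E,E'$ over $A$, there is a monomorphism
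\[ \FIB^{\lax}(A)(E,E')\to\FUN_{/A}(E,E')^{\lax}. \]
A functor from $X$ factors through it if and only if the corresponding functor $E\otimes X\to E'$ is fibrewise strong.
\end{thm}

\begin{proof}
The equivalence is obtained from \eqref{eq:H} by applying Theorem~\ref{thm:loubaton}(3) over the bases $A\otimes X$. By construction, we have
\[ \Map(X,\FIB^{\lax}(A)(E,E'))\simeq\Map_{/A\otimes X}(E_X,E'_X)\simeq\Map_{/A}(E_X,E'). \]
Composition with $q_X$ maps this space to $\Map_{/A}(E\otimes X,E')$, naturally in $X$. This is a map between vertical fibres in the square
\[
\begin{tikzcd}
\Map(E_X,E')\ar[r]\ar[d] & \Map(E\otimes X,E')\ar[d]\\
\Map(E_X,A)\ar[r] & \Map(E\otimes X,A).
\end{tikzcd}
\]
By Proposition~\ref{propn:basechange}, both horizontal maps are inclusions of the components consisting of fibrewise strong functors. The same is then true of the map on fibres.
\end{proof}

\begin{ex}\label{ex:sections}
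Consider the constant functors $A\to\CAT$ with values $[0]$ and $D$. They correspond to the fibrations $A$ and $A\times D$. The fibrewise condition is vacuous here, so the mapping $\omega$-category between them is $\FUN(A,D)^{\lax}$. Natural transformations over $A$ give only $\FUN(A,D)$, which is smaller already for $A=[1]$ and $D=C_2$.
\end{ex}

\section{Adjoints and higher lax transformations}

We now turn to mates. In \S\ref{sec:natural} we put the $2$-categorical correspondence in the form we need, and in \S\ref{sec:mates} we prove Theorem~\ref{thmB}. We compose the resulting equivalences in \S\ref{sec:iterate} and prove Theorem~\ref{thmC} in \S\ref{sec:comm}.

\subsection{Naturality of mates for $(\infty,2)$-categories}\label{sec:natural}
For a $2$-category $B$, we put
\[ M(m,B):=\Lax_1([m],B),\qquad M'(m,B):=\Lax_1([m]^{\op},B^{\op}). \]
By \eqref{eq:oplax}, the second category is the opposite of that of oplax transformations whose components are left adjoints. Both definitions involve only Gray products of two simplices. For these, the product used in \cite{AGH} agrees with the strict one \cite[\S5.1]{HHLN}; see also \cite{LR}. The following is thus a special case of \cite[Theorem C]{AGH}.

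\begin{thm}[Abell\'an--Gagna--Haugseng]\label{thm:agh}
For each $2$-category $B$ there is an equivalence $M(m,B)\simeq M'(m,B)$, natural in $[m]\in\Delta$. It is the identity on objects and takes a transformation to its mate.
\end{thm}

Our argument depends on coherent naturality in the target $B$. As the equivalence is constructed in \cite{AGH} from the Yoneda embedding of a fixed $B$, we include a proof of this.

\begin{propn}\label{propn:natural}
The equivalences of Theorem~\ref{thm:agh} can be chosen to form an equivalence $M\simeq M'$ of functors on $\Delta^{\op}\times\Cat_2$.
\end{propn}

\begin{proof}
We exchange the two simplicial directions, defining $1$-categories $V_n(B)$ by
\[ \Map([m],V_n(B))\simeq\Map([n],M(m,B)). \]
Thus $V_n(B)$ is the full subcategory of $\Oplax([n],B)$ on the diagrams of right adjoints. In the same way, $M'$ gives the full subcategory $V'_n(B)$ of $\Lax([n]^{\op},B)$ on the diagrams of left adjoints. We must produce an equivalence $V\simeq V'$.

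Every $1$-category is a localization of a poset \cite{BK}. Working in a larger universe, we choose a poset $J$ and a localization $\rho\colon J\to\Cat_2$. Precomposition with $\rho$ is fully faithful, so it suffices to give equivalences $V_n(\rho(j))\simeq V'_n(\rho(j))$ natural in $n$ and $j$.

Let $E\to J$ be the unstraightening of $\rho$. Let $E_j\subseteq E_{\leq j}$ be the full sub-$2$-categories of $E$ lying over $j$ and over $\{i:i\leq j\}$. Cocartesian transport gives functors $\tau_j\colon E_{\leq j}\to\rho(j)$, natural in $j$. The functor $\tau_j$ restricts to an equivalence on $E_j$, and it induces an equivalence on $E(x,y)$ whenever $y\in E_j$.

It follows that $V_n(\tau_j)$ restricts to an equivalence on the full subcategory $V_n(E_j)$, and that it induces equivalences on mapping spaces whose target lies in $V_n(E_j)$. For the second assertion, the Segal condition reduces us to $n\leq1$. There Observation~\ref{obs:susp} expresses such a mapping space in terms of categories $E(x,y)$ with $y\in E_j$. Hence $V_n(\tau_j)$ is a reflection onto $V_n(E_j)$. In particular, it is the localization at the morphisms that are inverted by mapping into objects of $V_n(E_j)$. The same holds for $V'_n(\tau_j)$.

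Now apply Theorem~\ref{thm:agh} to the single $2$-category $E$. The resulting equivalence $V_\bullet(E)\simeq V'_\bullet(E)$ preserves the vertices of diagrams. It therefore restricts to equivalences of full subcategories $V_\bullet(E_{\leq j})\simeq V'_\bullet(E_{\leq j})$. These are natural in $j$ and carry $V_\bullet(E_j)$ to $V'_\bullet(E_j)$. They thus match the two classes of inverted morphisms, and descend to natural equivalences of the localizations. For each $j$, the result agrees with the restriction to $E_j\simeq\rho(j)$ of the equivalence for $E$, so it is given by taking mates.
\end{proof}

\subsection{The mate correspondences}\label{sec:mates}
We now combine this with the results of \S\ref{sec:families} and \S\ref{sec:components}. Note that a $k$-morphism is a right adjoint in $B^{(k)}$ exactly when it is a left adjoint in $B$.

\begin{thm}\label{thm:mates}
For every $k\geq1$ there is an equivalence
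\[ \mu_k\colon\Lax_k(A,B)\xrightarrow{\ \sim\ }\Lax_k(A^{(k)},B^{(k)}), \]
natural in the $\omega$-categories $A$ and $B$, which is the identity on objects. The components of $\mu_k(\phi)$ of dimension less than $k$ are those of $\phi$. Its $k$-dimensional components are the left adjoints in $B$ of those of $\phi$.
\end{thm}

\begin{proof}
Both sides are notions of transformation by Proposition~\ref{propn:components}(1). By Observation~\ref{obs:restrict}, it suffices to construct $\mu_k$ for $A=[X,m]$, naturally in $X\in\Theta$, $[m]\in\Delta$ and $B$. It is then the identity on objects by Observation~\ref{obs:rigid}.

Let $k=1$. The functor $B^{\leq1}\to B\ang{X}$ factors through the functor of $2$-categories $B^{\leq2}\simeq B\ang{[0]}\to B\ang{X}$, which preserves right adjoints. Proposition~\ref{propn:key} therefore gives
\[ \Lax_1([X,m],B)\simeq M(m,B\ang{X})\times_{M(0,B\ang{X})^{m+1}}M(0,B^{\leq2})^{m+1}. \]
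The $\omega$-category $B^{(1)}$ is the enriched opposite of $B$, so $B^{(1)}\ang{X}\simeq B\ang{X}^{\op}$. Similarly, $[X,m]^{(1)}$ is obtained from $[X,m]$ by reversing the order of $[m]$ and keeping $X$. The same formula applied to $B^{(1)}$ thus reads
\[ \Lax_1([X,m]^{(1)},B^{(1)})\simeq M'(m,B\ang{X})\times_{M'(0,B\ang{X})^{m+1}}M'(0,B^{\leq2})^{m+1}. \]
Proposition~\ref{propn:natural} identifies the two pullbacks, naturally in all variables. This defines $\mu_1$. For $m=0$ it takes a morphism to its left adjoint, as required.

Suppose we have constructed $\mu_k\colon\Lax_k\simeq\Lax_k^{(k)}$. The $\omega$-category $B^{(k+1)}$ is obtained by applying $(-)^{(k)}$ to the mapping $\omega$-categories of $B$, and it has the same underlying $1$-category as $B$. For any notion of transformation $T$ we therefore have $B\ang{X}_{T^{(k)}}\simeq B^{(k+1)}\ang{X^{(k)}}_T$ under $B^{\leq1}$. We also have $[X,m]^{(k+1)}\simeq[X^{(k)},m]$. We define $\mu_{k+1}$ as the composite
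\begin{align*}
\Lax_{k+1}([X,m],B)&\simeq(\Lax_k)^+(X,m;B)\\
&\simeq(\Lax_k^{(k)})^+(X,m;B)\\
&\simeq(\Lax_k)^+(X^{(k)},m;B^{(k+1)})\\
&\simeq\Lax_{k+1}([X,m]^{(k+1)},B^{(k+1)}).
\end{align*}
The first and last equivalences come from Proposition~\ref{propn:components}(3), and the second is induced by $\mu_k$. For a transformation $\phi$ on $[X,1]$, this composite keeps $\phi_0$ and $\phi_1$ and applies $\mu_k$ to $\phi_{01}$. The description of the components follows by induction.
\end{proof}

Because $\mu_k$ is natural in $A$, it extends to higher cells. These can be taken to be either lax or strong.

\begin{defn}
For a notion of transformation $T$, we put
\[ \FUN(A,B)^T:=\HH(T(A\otimes-,B)),\qquad\FUN(A,B)^T_{\str}:=\HH(T(A\times-,B)). \]
Both have underlying $1$-category $T(A,B)$. For $T=\Lax_k$, the first is a sub-$\omega$-category of $\FUN(A,B)^{\lax}$ by \eqref{eq:H}. For $k=1$ it is the wide and locally full sub-$\omega$-category $\FUN(A,B)^{\lax,\radj}$ on the transformations whose components at objects are right adjoints.
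\end{defn}

\begin{cor}\label{cor:omegamates}
Let $k\geq1$ and $T=\Lax_k$. There are equivalences of $\omega$-categories
\begin{align*}
\FUN(A,B)^T&\simeq\FUN(A,B)^{T^{(k)}},\\
\FUN(A,B)^T_{\str}&\simeq\bigl(\FUN(A^{(k)},B^{(k)})^T_{\str}\bigr)^{(k+1)},
\end{align*}
natural in $A$ and $B$, which are given by $\mu_k$ on underlying $1$-categories.
\end{cor}

\begin{proof}
Apply $\HH$ to the equivalences $\mu_k$ with sources $A\otimes X$ and $A\times X$. In the second case, use that $(A\times X)^{(k)}\simeq A^{(k)}\times X^{(k)}$ and $[X^{(k)},n]\simeq[X,n]^{(k+1)}$.
\end{proof}

\begin{remark}
Let $k=1$ and let $A,B$ be $2$-categories. Then $\AR(B)\to B\times B$ is conservative on $2$-morphisms \cite[\S2.4]{AGH}. After reflection into $\Cat_2$, the map $A\otimes X\to A\times X$ only inverts $2$-morphisms (\cite[\S2.7]{AGH} and \cite{LR}). Lax and strong higher cells therefore agree, and the second equivalence becomes
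\[ \FUN(A,B)^{\lax,\radj}\simeq(\FUN(A^{\op},B^{\op})^{\lax,\radj})^{\co}\simeq(\FUN(A,B)^{\oplax,\ladj})^{\coop}. \]
This is the statement of \cite[Theorem C]{AGH}. Oplax transformations appear here only because $(-)^{(1)}$ and $(-)^{\op}$ coincide on $2$-categories.
\end{remark}

\begin{ex}\label{ex:counter}
Let $A$ be the $2$-category obtained from $C_2$ by collapsing its boundary to a point. Let $B$ be the $3$-category with one object and one $1$-morphism, whose endomorphisms form the poset $(\mathbb N,\leq)$ under addition. A functor $A\to B$ is a natural number, and a lax transformation on $A$ is one on $C_2$ that is trivial on the boundary. Applying Observation~\ref{obs:susp} twice, we find $\Lax(A,B)\simeq(\mathbb N,\leq)$. Since $A^{\co}\simeq A$ and $B^{\co}\simeq B$, we also have $\Oplax(A,B)\simeq(\mathbb N,\leq)$.

All components at objects are identities, and so are both left and right adjoints. But $(\mathbb N,\leq)$ is not equivalent to its opposite. Hence there is no equivalence at all between $\FUN(A,B)^{\lax,\radj}$ and $(\FUN(A,B)^{\oplax,\ladj})^{\coop}$.
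\end{ex}

\subsection{Iterated mates}\label{sec:iterate}
We say that $B$ \emph{has adjoints for $k$-morphisms} if each of its $k$-morphisms has both a left and a right adjoint. This property is invariant under all the dualities $(-)^S$. It makes the conditions on both sides of Theorem~\ref{thm:mates} vacuous, so that the correspondences can be composed, even infinitely often.

\begin{propn}\label{propn:iterate}
Let $S$ be a set of positive integers and let $0\leq q\leq\omega$. There is an equivalence
\[ \Lax(A,B)\simeq\Lax(A^S,B^S) \]
that is the identity on objects. It is natural in $q$-categories $A$ and in $\omega$-categories $B$ that have adjoints for $k$-morphisms for all $k\in S$ with $k\leq q+1$.
\end{propn}

\begin{proof}
Both sides preserve limits in $A$, so it suffices to treat $A\in\Theta_q$. Put $S_j:=S\cap\{1,\dots,j\}$. For $j\in S$ with $j\leq q+1$, Theorem~\ref{thm:mates} gives
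\[ \mu_j\colon\Lax(A^{S_{j-1}},B^{S_{j-1}})\simeq\Lax(A^{S_j},B^{S_j}). \]
The space of $n$-simplices of $\Lax(A^S,B^S)$ is $\Map((A^S\otimes[n])^S,B)$. If $q$ is finite, then $A^S\otimes[n]$ is a $(q+1)$-category, and this space does not change when we replace $S$ by $S_j$ with $j\geq q+1$. The composite $\gamma_q$ of the $\mu_j$ for $j\in S_{q+1}$ is then the required equivalence.

Now let $q=\omega$. The space of natural equivalences over $\Theta$ is the limit of the tower of such spaces over the $\Theta_r$. It is therefore enough to show that $\gamma_{r+1}$ restricts to $\gamma_r$ on $\Theta_r$, up to homotopy. This is clear unless $r+2\in S$, in which case the two differ by $\mu_{r+2}$.

On an $r$-category, all $(r+2)$-dimensional components are identities. For $A\in\Theta_r$, the equivalence $\mu_{r+2}$ is thus defined on all lax transformations, naturally in an \emph{arbitrary} target. By the Yoneda lemma, it is induced (up to applying dualities) by a natural automorphism of the functor $(A,[n])\mapsto A\otimes[n]$ on $\Theta_r\times\Delta$. Such an automorphism permutes the basis of $\lambda A\otimes\lambda[n]$. For $i\leq1$, it fixes the unique basis element of top degree in $\lambda C_j\otimes\lambda[i]$. Every basis element is the image of one of these under a map in $\Theta_r\times\Delta$, so the automorphism is the identity.
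\end{proof}

\subsection{Commuting Gray tensor products}\label{sec:comm}
For $S$ the even numbers, Proposition~\ref{propn:iterate} compares $A\otimes X$ with $X\otimes A$ when $X$ is a $1$-category. In this section we extend the comparison to all $X$.

\begin{defn}
For $0\leq N\leq\omega$, let $\mathcal A_N\subseteq\Cat_\omega$ be the full subcategory of $\omega$-categories that have adjoints for $k$-morphisms for all integers $k$ with $2\leq k\leq N$.

By \cite{RV}, having adjoints for $k$-morphisms means being local for the $(k-1)$-fold suspensions of the two inclusions of $[1]$ in the walking adjunction. This property is therefore closed under limits, and $\mathcal A_N$ is reflective. We denote the localization by $L_N$. An $L_N$-equivalence is also an $L_{N'}$-equivalence for $N'\geq N$.
\end{defn}

\begin{thm}\label{thm:comm}
For $0\leq p,q\leq\omega$ there is an equivalence
\[ L_{p+q}(A\otimes X)\simeq L_{p+q}(X\otimes A), \]
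natural in $A\in\Cat_q$ and $X\in\Cat_p$, which is the identity for $X=[0]$.
\end{thm}

We need the following variant of the results of Masuda and Heine mentioned in the introduction.

\begin{lemma}\label{lem:compat}
Let $f$ be an $L_N$-equivalence and $Y$ a $d$-category, with $d$ finite. Then $f\otimes Y$ and $Y\otimes f$ are $L_{N+d}$-equivalences.
\end{lemma}

\begin{proof}
We claim that if $B$ has adjoints for $k$-morphisms and for $(k+1)$-morphisms, then $\AR(B)$ has adjoints for $k$-morphisms. For $k=1$ this is known: a lax square has a left (or right) adjoint in $\AR(B)$ provided its two component morphisms do, and its filler, or a mate of the filler, has a suitable adjoint. See \cite[\S3]{Hei}, and also \cite[\S7]{JFS} and \cite[\S6.1]{Mas}. For $k>1$, all terms of the limit \eqref{eq:arhom} have adjoints for $(k-1)$-morphisms, the middle one by induction. Hence so does the limit, which proves the claim.

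Thus $B\in\mathcal A_{N+1}$ implies $\FUN([1],B)^{\oplax}\in\mathcal A_N$. Applying this to $B^{\co}$ gives $\FUN([1],B)^{\lax}\in\mathcal A_N$. By adjunction the lemma holds for $Y=[1]$ and $d=1$, and hence for $Y=[1]^{\otimes i}$ with $i\leq d$. By Theorem~\ref{thm:gray}(2), these cubes generate $\Cat_d$ under colimits.
\end{proof}

The induction below follows the way Loubaton extends an action of $\Cat_1$ to $\Cat_\omega$ in \cite[\S1.1]{Lou3}.

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Apply Proposition~\ref{propn:iterate} with $S$ the even numbers. By \eqref{eq:oplax}, we get $\Lax(A,B)\simeq\Oplax(A,B)$, naturally in $A\in\Cat_q$ and $B\in\mathcal A_{q+1}$. By the Yoneda lemma and extension by colimits from $\Delta$, this is an equivalence
\[ \gamma\colon L_{q+1}(A\otimes Z)\simeq L_{q+1}(Z\otimes A), \]
natural in $A\in\Cat_q$ and $Z\in\Cat_1$. It is the identity for $Z=[0]$.

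For finite $p$ we construct the required equivalence $c_p$ by induction. For $p=0$, both sides preserve colimits in the space $X$, and we let $c_0$ be the unique equivalence that is the identity for $X=[0]$.

Suppose that $c_p$ is given, and write $L:=L_{p+q+1}$. For $Y\in\Cat_p$ and $Z\in\Cat_1$, Lemma~\ref{lem:compat} gives equivalences
\begin{equation}\label{eq:step}
\begin{aligned}
L(A\otimes Y\otimes Z)&\simeq L(L_{p+q}(A\otimes Y)\otimes Z)\\
&\simeq L(L_{p+q}(Y\otimes A)\otimes Z)&&\text{by $c_p$}\\
&\simeq L(Y\otimes A\otimes Z)\\
&\simeq L(Y\otimes L_{q+1}(A\otimes Z))\\
&\simeq L(Y\otimes L_{q+1}(Z\otimes A))&&\text{by $\gamma$}\\
&\simeq L(Y\otimes Z\otimes A),
\end{aligned}
\end{equation}
natural in $A$, $Y$ and $Z$. We evaluate them on the span
\[ (Y,[n])\leftarrow(Y,[n]^{\simeq})\to([0],[n]^{\simeq}) \]
in $\Cat_p\times\Cat_1$ and take pushouts in $\mathcal A_{p+q+1}$. By Theorem~\ref{thm:gray}(2), the result is an equivalence
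\[ L(A\otimes[Y,n])\simeq L([Y,n]\otimes A), \]
natural in $A$ and in $(Y,[n])\in\Theta_p\times\Delta$. By Observation~\ref{obs:restrict}, it extends uniquely to an equivalence $c_{p+1}$ on $\Cat_q\times\Cat_{p+1}$. This is the identity for $X=[0]$, since $c_p$ and $\gamma$ are.

For $p=\omega$ we may assume $q=\omega$, so that all the localizations above are $L_\omega$. We claim that $c_{p+1}$ restricts to $c_p$ on $\Cat_p$ for every finite $p$, up to homotopy. For $p=0$ this follows from the uniqueness of $c_0$. For $p>0$, the restriction of $c_{p+1}$ to $\Cat_p$ is determined by \eqref{eq:step} for $Y\in\Theta_{p-1}$. For such $Y$ we may replace $c_p$ by $c_{p-1}$, by induction, and this yields the definition of $c_p$. As $\Theta$ is the union of the $\Theta_p$, the $c_p$ thus assemble to a natural equivalence for $X\in\Theta$. This extends to $\Cat_\omega$ by colimits.
\end{proof}

\begin{cor}\label{cor:laxoplax}
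For $0\leq p,q\leq\omega$ there is an equivalence of $p$-categories
\[ (\FUN(A,B)^{\lax})^{\leq p}\simeq(\FUN(A,B)^{\oplax})^{\leq p}, \]
natural in $A\in\Cat_q$ and $B\in\mathcal A_{p+q}$, which is the identity on objects. In particular, $\FUN(A,B)^{\lax}\simeq\FUN(A,B)^{\oplax}$ for all $A$ if $B$ has adjoints for $k$-morphisms for all $k\geq2$.
\end{cor}

\begin{proof}
For a $p$-category $X$, the spaces of maps from $X$ to the two sides are $\Map(L_{p+q}(A\otimes X),B)$ and $\Map(L_{p+q}(X\otimes A),B)$. Theorem~\ref{thm:comm} identifies them naturally, and the Yoneda lemma completes the proof.
\end{proof}

\end{document}
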